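\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\VW}{\mathsf{VW}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\U}{\mathsf U}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Enumerative mirror symmetry in arbitrary degree]{Enumerative mirror symmetry for moduli stacks of Higgs bundles of arbitrary degree}
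\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Nesterov's genus 1 enumerative mirror symmetry conjectures for Higgs bundles on a curve $X$ of genus at least 2, and extend them from prime rank to all groups $\mathrm{SL}_r/\mu_l$. The symmetry mixes all degrees, so it involves singular moduli stacks, whose invariants are defined by Joyce--Song pairs. We compute all these invariants in closed form. For an elliptic curve $E$, we show that the corresponding Vafa--Witten invariants of $X\times E$ are Euler characteristics, do not depend on the polarisation, and satisfy S-duality for every rank and every flux.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective curve of genus $g\geq2$ and let $E$ be an elliptic curve. For a prime rank $r$ and a degree $d$ prime to $r$, Nesterov \cite[Theorem 5.27]{N} proved that virtual counts of quasimaps from $E$ to the moduli spaces of Higgs $\mathrm{SL}_r$- and $\mathrm{PGL}_r$-bundles on $X$ are Vafa--Witten invariants of $X\times E$. From physical formulas of Manschot and Moore \cite{MM} he then predicted their values, and a relation between the two groups called \emph{enumerative mirror symmetry} \cite[Section 7]{N}.

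This relation is a Fourier transform in $d$, so it does not stay within the smooth moduli spaces. Every instance of it contains the invariants of the Artin stack of Higgs bundles of degree $0$. These count strictly semistable Higgs sheaves on $X\times E$, and are defined by integrals over spaces of Joyce--Song pairs.

In this article we evaluate the invariants for every rank and every degree, with no coprimality assumption, and prove the conjectured symmetry.

\subsection{Enumerative mirror symmetry}
\subsubsection{Invariants}
Let $r=ll'\geq2$. The groups $G=\mathrm{SL}_r/\mu_l$ and $G^L=\mathrm{SL}_r/\mu_{l'}$ are Langlands dual. For $d,a\in\Z_r$ and $w\geq0$, let $\QM^a_{d,w}(G)$ be the genus 1 invariant of extended degree $(w,a)$ of the moduli stack of Higgs $G$-bundles of degree $d$. For $w>0$ it counts quasimaps up to translations of $E$; see Definition \ref{def}. Put
\[\QM^a_d(G)=\sum_{w>0}\QM^a_{d,w}(G)\,q^w.\]

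\subsubsection{The series $\U$}
Let $\omega=e^{2\pi i/r}$ and $\tilde\eta(q)=\prod_{n\geq1}(1-q^n)$. Suppose that $\gcd(a,x,r)=1$. Set $s=\gcd(r,a)$, choose $j$ with $ja/s\equiv-x \pmod{r/s}$, and define
\[\U_{[a:x]}=\log\tilde\eta(\omega^{sj}q^{s^2}).\]
This depends only on the point $[a:x]\in\mathbb P^1(\Z_r)$. The rule $\sigma\U_{[a:x]}=\U_{[x:-a]}$ defines a linear involution of the span of these series. It is induced by $\tau\mapsto-1/\tau$, where $q=e^{2\pi i\tau/r}$; see Section \ref{sdual}.

\subsubsection{Results}
\begin{thml}\label{A}
For all $r=ll'$ and all $d,a\in\Z_r$,
\begin{align*}
\QM^a_d(G)&=(2-2g)\,r^{2g-1}\sum_x\gcd(la,l'x,r)^{2g}\,\omega^{dx}\,\U_{[a:x]},\\
\QM^a_{d,0}(G)&=r^{2g-3}\sum_x\gcd(la,l'x,r)^{2g}\,\omega^{dx},
\end{align*}
where $x\in\Z_r$ runs over the elements with $\gcd(a,x,r)=1$.
\end{thml}

\begin{thml}[Enumerative mirror symmetry]\label{B}
For all $r=ll'$ and all $d,a\in\Z_r$,
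\begin{align*}
r\,\sigma\,\QM^a_d(G)&=\sum_{d',a'\in\Z_r}\omega^{da'+d'a}\,\QM^{a'}_{d'}(G^L),\\
r\,\QM^a_{d,0}(G)&=\sum_{d',a'\in\Z_r}\omega^{da'+d'a}\,\QM^{a'}_{d',0}(G^L).
\end{align*}
Moreover, $\sum_a\QM^a_d(G)$ depends on $d$ only through $\gcd(r,d)$.
\end{thml}

For prime $r$, these are all the conjectures of \cite[Section 7]{N} for $g\geq2$, with two misprints corrected. The series $\U_1$ of \cite[Section 7.2]{N} has to be $\log\tilde\eta(q^{r^2})$ in place of $\log\tilde\eta(q^{2r})$, and the exponent of $\omega$ has to be $da'+d'a$ throughout. The case $g=1$ of the conjectures is treated in \cite[Section 9]{N}.

\subsection{Vafa--Witten invariants}
Both theorems follow from a formula for each flux $c=(d,m,a)\in H^2(X\times E,\Z_r)$, where $m$ is the K\"unneth component in $H^1\otimes H^1$. Let $\VW_{c,w}$ be the $\mathrm{PGL}_r$ invariant of flux $c$ and discriminant $2w$, and put $\VW_c=\sum_{w>0}\VW_{c,w}q^w$. We use the arithmetic functions
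\[\sigma_{-1}(n)=\sum_{k\mid n}\frac1k,\qquad \mathsf c_s(n)=\sum_{x\in\Z_s^\times}e^{2\pi ixn/s},\]
with $\sigma_{-1}(n)=0$ if $n\notin\Z$. The Ramanujan sum $\mathsf c_s(n)$ depends only on $s$ and $\gcd(s,n)$.

\begin{thml}\label{C}
Lift $c$ to an integral class, put $s=\gcd(r,a)$, and define $v=(r,c,\ch_2)$ by $w=c^2/2-r\ch_2$. Then $\VW_{c,w}=0$ unless $\ch_2\in\Z$ and $s\mid m$. If both conditions hold and $\dv(v)$ is the divisibility of $v$, then
\[\VW_{c,w}=s^{2g-1}\,\mathsf c_s(\dv(v))\cdot
\begin{cases}(2g-2)\,\sigma_{-1}(w/s^2),&w>0,\\ r^{-2},&w=0.\end{cases}\]
The invariants satisfy S-duality:
\[\sum_{c'}\omega^{c\cdot c'}\VW_{c'}=r^{2g+1}\sigma\,\VW_c,\qquad
\sum_{c'}\omega^{c\cdot c'}\VW_{c',0}=r^{2g+1}\VW_{c,0}.\]
\end{thml}

The main geometric step is that these invariants, although defined by virtual localisation on non-compact spaces, are Euler characteristics (Theorems \ref{euler} and \ref{joyce}). Such an equality fails for general surfaces \cite{TT,TT2}. For $X\times E$ it was raised as a possibility in \cite[Remark 6.8]{N}.

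\subsection{Plan of the paper}
Section \ref{secvw} defines the invariants. In Section \ref{seceuler} we write the equivariant virtual class as the Chern--Schwartz--MacPherson class of a constructible function. After removing the translations, the direct image of this function on the Hitchin base is supported at the origin, which turns the invariants into Euler characteristics.

In Section \ref{secwall} we use Hall algebras to change the polarisation, and a Fourier--Mukai transform to pass to one-dimensional sheaves. Section \ref{secone} counts such sheaves on the nodal curve $X\cup E$, from the poles of a sum of topological vertices at roots of unity. Section \ref{secproof} proves Theorems \ref{A}--\ref{C}.

\subsection{Relation to other work}
The closest earlier work is Nesterov's sequel \cite{N2}. It computes the rank 2 invariants with $a=1$ and certain invariants of prime rank, assuming that some wall-crossing results extend to surfaces with $b_1\neq0$. The idea of exchanging the two extreme polarisations of $X\times E$ comes from there. That paper excludes strictly semistable sheaves and leaves the case $a=0$ open. For $w=a=0$ and $\gcd(r,d)=1$, we recover the Euler characteristic $\mu(r)r^{4g-3}$ of the $\mathrm{SL}_r$ moduli space found by Mereb \cite{Mer}. The formulation of S-duality by twisted sheaves is due to Jiang and Kool \cite{JK}.

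Proposition \ref{csm} is an equivariant form of Behrend's theorem \cite{Be}; compare \cite[Theorem 1.1]{AMSS}. Lemma \ref{sign} follows Maulik and Thomas \cite{MT}, who compare virtual and Euler characteristic invariants for local K3 surfaces. The use of Jacobians of supports is as in \cite{JS,To}, and translations are removed as in \cite{Ob,N}. Integration maps which remember the action of an abelian variety appear in \cite{OS}. Section \ref{secone} builds on Toda's and Bridgeland's proofs of the rationality of Donaldson--Thomas series (see \cite{B2}), on their counterpart for Higgs bundles \cite{CDP}, and on the vertex calculations for elliptic surfaces in \cite{BK,BKY}.

\subsection{Further directions}
The quasimap invariants are the terms of degree at most one in the $\mu$-insertion of the series in \cite{MM}. We do not determine the higher terms. We also prove nothing about source curves of other genera or groups of other types.

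\subsection{Notation and conventions}
We work over $\C$. We put $\Z_r=\Z/r\Z$, $J=\Jac(X)$, $S=X\times E$ and $Y=\mathrm T^*X\times E$. Let $f=\{x_0\}\times E$ and $B=X\times\{0\}$. The class $df+m+aB$ is written $(d,m,a)$, where $m$ lies in
\[\Lambda=H^1(X,\Z)\otimes H^1(E,\Z),\]
an orthogonal sum of $2g$ hyperbolic planes. The discriminant is $\Delta=c_1^2-2\rk\cdot\ch_2$. We write $e(V,\varphi)$ for the Euler characteristic weighted by a constructible function. On a Deligne--Mumford stack, points are also weighted by the inverse orders of their stabilisers.

The torus $T=\C^*$ scales Higgs fields by the character $\mathbf t$, and $t=c_1(\mathbf t)$. This is the sign for which a cosection to $\mathbf t\cO$ gives the relation $[\,\cdot\,]^{\vir}=t[\,\cdot\,]^{\mathrm{red}}$ used in \cite[Section 3]{N}. The opposite sign, which also appears in \cite{N}, multiplies all invariants with $w>0$ by $-1$. Integrals are defined by $T$-localisation.

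\section{Vafa--Witten theory}\label{secvw}

\subsection{Stability}
A Higgs sheaf on $S$ is a sheaf $F$ with a map $\phi\colon F\to F\otimes K_X$. We identify it with a compactly supported sheaf on the Calabi--Yau threefold $Y$.

Given additive functions $\ell_1,\ell_2,\dots$, we call a torsion-free Higgs sheaf \emph{$(\ell_1,\ell_2,\dots)$-semistable} if no Higgs subsheaf has a lexicographically larger vector $(\ell_1,\ell_2,\dots)/\rk$. For $u\in\Q_{>0}$, the polarisation $H_u=f+uB$ has slope $\mu_u=(a+ud)/\rk$. For a vector bundle $W$, put $\chi_W=\chi(W,-)$. Gieseker semistability for the polynomial $\chi(W,F(nH_u))$ is then $(a+ud,\chi_W)$-semistability.

\begin{lemma}\label{walls}
Consider Higgs sheaves of rank $r$ with $\Delta=2w$. There is a finite set of walls in $\Q_{>0}$, depending only on $r$ and $w$, with the following properties.
\begin{itemize}
\item[(a)] Gieseker semistability is constant on each chamber. Inside a chamber, all Jordan--H\"older factors of a semistable sheaf have the same $d/\rk$ and $a/\rk$.
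\item[(b)] For $u\gg0$ it is $(d,a,\chi_W)$-semistability, and for $u$ near $0$ it is $(a,d,\chi_W)$-semistability. For $u=u_0\pm\varepsilon$ it is $(a+u_0d,\pm d,\chi_W)$-semistability.
\item[(c)] For any $u$, a class has only finitely many decompositions into classes of $\mu_u$-semistable Higgs sheaves of the same slope.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F$ be an extension of $\mu_u$-semistable Higgs sheaves $F_1,F_2$ of the same slope, and put $\xi=r_2c_1(F_1)-r_1c_1(F_2)=(\xi_d,\xi_m,\xi_a)$. Then $\xi_a=-u\xi_d$ and
\[\frac{\Delta(F)}r=\frac{\Delta(F_1)}{r_1}+\frac{\Delta(F_2)}{r_2}+\frac{2|\xi_a\xi_d|-\xi_m^2}{rr_1r_2}.\]
We have $\Delta(F_i)\geq0$ by Bogomolov's inequality for Higgs sheaves \cite{La}. The intersection form is negative definite on algebraic classes in $\Lambda$ by the Hodge index theorem. Hence $\xi$ and $\Delta(F_i)$ are bounded, which gives (c). If $\xi_d\neq0$, then $u=|\xi_a/\xi_d|$ with $|\xi_a\xi_d|\leq r^2w$. We take these numbers as the walls.

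On subsheaves of a fixed $F$, both $d/\rk$ and $a/\rk$ are bounded above. So the set of $u$ for which $F$ is $\mu_u$-semistable is an interval, locally cut out by finitely many linear inequalities. Its end points in $(0,\infty)$ are walls. Off the walls, a subsheaf of the same slope has $\xi_a=\xi_d=0$. This proves (a). For each $F$, the orders in (b) describe stability sufficiently near $\infty$, $0$ and $u_0$ respectively, so (b) follows from (a).
\end{proof}

\subsection{Invariants}
Fix $c\in H^2(S,\Z_r)$, an integer $w\geq0$ and any $u$ off the walls. The choice in \cite{N} is $u\gg0$; we shall see that it does not matter. We consider Higgs sheaves of rank $r$ twisted by the $\mu_r$-gerbe of class $c$, with trivial determinant, traceless Higgs field and $\Delta=2w$. If $c$ lifts to $c_1(L)$, these are ordinary Higgs sheaves with determinant $L$.

If $m=0$, we use such a lift and put $W=\cO$. Otherwise, $c$ becomes algebraic after pull-back by $\mathrm{id}\times[r]\colon S\to S$, and we let $W$ be the direct image of a twisted line bundle under this map. Both choices extend to deformations of $X$.

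Let $N$ be the coarse moduli space of semistable objects. It has a proper Hitchin map \cite{Si}
\[h\colon N\to\mathbb A=\bigoplus_{i=2}^rH^0(X,K_X^i).\]
Fix $n\gg0$ and put $\mathsf p=\chi(W,F(nH_u))$. A \emph{Joyce--Song pair} is a semistable $F$ with a map $W(-nH_u)\to F$ which factors through no proper Higgs subsheaf with the same reduced Hilbert polynomial. The pairs form a quasi-projective scheme $P$ with a projective morphism $\pi\colon P\to N$. It has a $T$-equivariant symmetric obstruction theory with obstruction sheaf $\Omega_P\otimes\mathbf t$ \cite{JS,TT2}.

The following description of this theory also works for twisted sheaves and in families. Over the derived stack of sheaves with fixed determinant, rigidified by $\mu_r$, take the projective bundle of lines in $\Hom(W(-nH_u),F)$. Its obstruction spaces are dual to $\Hom(F,F\otimes K_X)_0$, so $P$ is open in the truncation of its $(-1)$-shifted cotangent stack.

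Let $\mathsf F$ be the universal sheaf and put $\theta=\int_B\Delta(\mathsf F)/2\in H^2_T(P,\Q)$.

\begin{defn}\label{def}
We define
\[\VW_{c,w}=\frac{(-1)^{\mathsf p-1}}{r^{2g+2}\,\mathsf p}\int_{[P]^{\vir}}\frac{\theta}{wt}\quad(w>0),\qquad
\VW_{c,0}=\frac{(-1)^{\mathsf p-1}}{r^{2g+2}\,\mathsf p}\int_{[P]^{\vir}}1,\]
and, for $G=\mathrm{SL}_r/\mu_l$,
\begin{equation}\label{qm}
\QM^a_{d,w}(G)=(l')^{2g}\sum_{m\in l'\Lambda/r\Lambda}\VW_{(d,m,a),w}.
\end{equation}
\end{defn}

\begin{rmk}
If there are no strictly semistable sheaves, then $\pi$ is smooth with fibre $\mathbb P^{\mathsf p-1}$. Proposition \ref{csm} below then gives $\pi_*[P]^{\vir}=(-1)^{\mathsf p-1}\mathsf p\,[N]^{\vir}$. The factor $r^{2g+2}$ is the order of $\Pic(S)[r]$, and $\theta/w$ is the insertion $\mu(B_w)$ of \cite{N}. Hence, for prime $r$, \eqref{qm} gives Nesterov's quasimap invariants: by \cite[Theorem 5.27]{N} if $d\neq0$, and by \cite[Definitions 6.5 and 6.7]{N} if $d=0$. For composite $r$ we take \eqref{qm} as the definition. The sum runs over the $J[l]$-torsors on $E$, as it must for quasimaps to the quotient of the $\mathrm{SL}_r$ moduli stack by $J[l]$.
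\end{rmk}

\subsection{Deformation}
We call $X$ \emph{adapted} to $c$ if $c$ lifts to an algebraic class and, in case $g=2$, no Prym variety of an \'etale double cover of $X$ is isogenous to $E$.

\begin{lemma}
Every $X$ has arbitrarily small deformations adapted to $c$.
\end{lemma}
\begin{proof}
Write $E=\C/\Pi$. Then $\Lambda=H^1(X,\Pi)\subset H^1(X,\C)$, and its algebraic elements are the classes of holomorphic 1-forms. Choose a 1-form $\alpha$ on $X$ with simple zeros. The period map from deformations of $(X,\alpha)$ to $H^1(X,\C)$ is a submersion, because $\alpha\colon H^1(T_X)\to H^1(\cO_X)$ is surjective. The classes $\tilde m/k$, with $\tilde m$ a lift of $m$ and $k\geq1$, are dense in $H^1(X,\C)$. So after a small deformation we may assume that $[k\alpha]=\tilde m$.

If $g=2$, the fibre of the period map is a curve, along which $\tilde m$ stays algebraic. Its tangent line in $H^1(T_X)$ has annihilator $\alpha H^0(K_X)\subset H^0(K_X^2)$. The differential of the period of a Prym variety is the square of the Prym differential, up to a non-zero factor. This square vanishes only at Weierstrass points, while the zeros of $\alpha$ are not Weierstrass points. Thus none of the fifteen Prym periods is constant along the fibre, and all but countably many of its points are adapted.
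\end{proof}

When $X$ varies, the spaces $P$ form a family with a relative obstruction theory and a proper fixed locus, so the invariants are constant. \emph{From now on, $X$ is adapted to $c$.} We therefore work with ordinary sheaves of determinant $L$ and Chern character $v=(r,c,\ch_2)$, and $W$ is an ordinary vector bundle. If $\ch_2\notin\Z$, there are no such sheaves.

\section{Virtual classes and Euler characteristics}\label{seceuler}

\subsection{Chern--Schwartz--MacPherson classes}
Let $Z$ be a $T$-scheme with an equivariant ample line bundle, and let $\varphi$ be an invariant constructible function on $Z$. Ohmoto \cite{Oh} defined classes $c^T_i(\varphi)\in H^T_{2i}(Z)$. They commute with proper direct images and exterior products, and for an Euler obstruction $\mathrm{Eu}_V$ they are the equivariant Chern--Mather classes of $V$. Put
\[\csm(\varphi)=\sum_i(-t)^ic_i^T(\varphi)\in H_0^T(Z).\]

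\begin{prop}\label{csm}
Suppose that $Z$ has an equivariant symmetric obstruction theory with obstruction sheaf $\Omega_Z\otimes\mathbf t$. Then $[Z]^{\vir}=\csm(\nu_Z)$, where $\nu_Z$ is the Behrend function.
\end{prop}
\begin{proof}
Embed $Z$ equivariantly in a smooth variety $U$. The virtual class is the intersection of the zero section with the obstruction cone in $\Omega_U|_Z\otimes\mathbf t$. By \cite[Section 4]{Be}, the cycle of this cone is a sum of conormal varieties $\sum n_V[\mathrm T^*_VU]$, and $\nu_Z=\sum(-1)^{\dim V}n_V\mathrm{Eu}_V$. Each $V$ is invariant, since $T$ is connected.

Let $\hat T$ be the tautological bundle on the Nash blow-up of $V$. Then $\mathrm T^*_VU$ is the birational image of the subbundle $(T_U/\hat T)^\vee$ of the pull-back of $\Omega_U$. So its intersection with the zero section is the direct image of
\[e^T(\hat T^\vee\otimes\mathbf t)=(-1)^{\dim V}\sum_i(-t)^i\,c_{\dim V-i}(\hat T).\]
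This direct image is $(-1)^{\dim V}\csm(\mathrm{Eu}_V)$.
\end{proof}

\begin{lemma}\label{sign}
At every $T$-fixed point of $P$ we have $\nu_P=(-1)^{\mathsf p-1}$.
\end{lemma}
\begin{proof}
We argue as in \cite[Section 5]{MT}. Pairs have no automorphisms, so at a fixed point there is a one-parameter subgroup $\gamma$ of $\mathrm{Aut}(F)$ which scales $\phi$ with weight 1. Present the rigidified stack of sheaves with determinant $L$ near $F$ as $[\mathcal Q/\mathrm{PGL}(V)]$, where $\mathcal Q$ is locally closed in a Quot scheme and $V$ is the space of sections of a twist of $F$. Then $\gamma$ acts on $\mathcal Q$ and fixes the point $F$.

The scheme $\mathcal Q$ has an equivariant perfect obstruction theory with obstruction spaces $\Ext^2(F,F)_0$ and virtual dimension $2w+\dim\mathrm{PGL}(V)$. Since tori are linearly reductive, near $F$ this theory comes from a $\gamma$-invariant section of a vector bundle $\mathcal V$ on a smooth variety $U$. Pairing with this section gives a function $\Psi$ on the total space of $\mathcal V^\vee$. Its critical scheme $\tilde{\mathcal Q}$ is the dual obstruction cone \cite{JT}, which parametrises points of $\mathcal Q$ with a traceless Higgs field.

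The product of $\gamma^{-1}$ and the scaling of $\mathcal V^\vee$ fixes $(F,\phi)$ and scales $\Psi$ with weight 1. Restricting this action to the circle shows that the monodromy of the Milnor fibre of $\Psi$ at $(F,\phi)$ is the identity. By A'Campo's theorem \cite{AC}, the monodromy at a critical point has Lefschetz number zero. So the Milnor fibre has Euler characteristic zero. Behrend's Milnor fibre formula \cite{Be} gives
\[\nu_{\tilde{\mathcal Q}}(F,\phi)=(-1)^{\dim U+\rk\mathcal V}=(-1)^{\dim\mathrm{PGL}(V)}.\]
Finally, $\tilde{\mathcal Q}$ and $P$ are smooth over the same stack of Higgs sheaves, of relative dimensions $\dim\mathrm{PGL}(V)$ and $\mathsf p-1$.
\end{proof}

\subsection{Actions of Jacobians}
\begin{lemma}\label{orbits}
Let a connected commutative algebraic group $\Gamma$ act on a variety $V$ with affine stabilisers, and let $\varphi$ be an invariant constructible function. Let $A\to\Gamma$ be a homomorphism with finite kernel from an abelian variety, possibly zero. If $\dim A$ is less than the dimension of the maximal abelian quotient of $\Gamma$, then $e([V/A],\varphi)=0$.
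\end{lemma}
\begin{proof}
Stratify $V$ so that geometric quotients by $\Gamma$ exist. Every orbit modulo $A$ is a non-affine connected algebraic group, so its Euler characteristic is zero. Both $\varphi$ and the order of the stabiliser in $A$ are constant on the orbit.
\end{proof}

We shall apply this to $\Pic^0(C)$ for a projective, possibly non-reduced curve $C$. This group is an extension of $\prod\Jac(C_i)$ by an affine group, where the $C_i$ are the normalisations of the components. Let $\mathcal F$ be a sheaf with full support on $C$ or on $C\times E$. If $\mathcal F\otimes\mathcal M\cong\mathcal F$, then pulling back to $C_i$ (or to $C_i\times E$), dividing by torsion and taking determinants shows that $\mathcal M|_{C_i}$ has bounded finite order. Hence the stabiliser of $\mathcal F$ is affine.

\begin{lemma}\label{curves}
Let $C_1,\dots,C_k$ be smooth curves, each a cover of $X$ or of genus 1, and at least one a cover. Suppose that $\prod\Jac(C_i)$ is isogenous to an abelian subvariety of $J\times E$. Then exactly one $C_i$ is a cover, it has degree 1, and $k\leq2$.
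\end{lemma}
\begin{proof}
The genera add up to at most $g+1<2g$, so there is one cover and $k\leq2$. By Riemann--Hurwitz, the cover has degree 1, unless $g=2$ and it is an \'etale double cover. In that case its Prym variety would be isogenous to $E$, which we have excluded.
\end{proof}

\subsection{Comparison}\label{seccomp}
Define the additive invariant
\[\delta(F)=(\det F,\ \det Rp_{E*}F)\in\Pic(S)\times\Pic(E).\]
The group $\Pic^0(S)\times E$ acts on Higgs sheaves by tensor products and by translations $\tau_e$. We let $E$ act on $N$ by
\begin{equation}\label{action}
e\cdot F=\tau_{re}^*F\otimes L\otimes\tau_e^*L^{-1}.
\end{equation}
In $K_0(S)$ we have $[F]=(r-1)[\cO]+[L]-z$ for a zero-cycle $z$. Hence $\det Rp_{E*}(F^\vee\otimes F)$ equals $(\det Rp_{E*}F)^{2r}$ up to a line bundle depending only on $L$. It has degree $-2w$ and is unchanged by twisting $F$. It follows that \eqref{action} moves $\det Rp_{E*}F$ by $\pm we$.

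Suppose that $w>0$, and let $N^\circ\subset N$ be a fibre of $\delta$. By the above, the action map $\rho\colon E\times N^\circ\to N$ is finite, with all fibres of cardinality $w^2$. Moreover, $\Pic^0(S)\times E$ acts transitively on the values of $\delta$ on sheaves of class $v$, with stabilisers of order $r^{2g+2}w^2/r^2=r^{2g}w^2$.

For $w=0$ put $N^\circ=N$. In both cases let $P^\circ=\pi^{-1}(N^\circ)$.

\begin{thm}\label{euler}
We have
\[\VW_{c,w}=-\frac{e(P^\circ)}{r^{2g}w^2\,\mathsf p}\quad(w>0),\qquad \VW_{c,0}=\frac{e(P^\circ)}{r^{2g+2}\,\mathsf p}.\]
\end{thm}
\begin{proof}
Let $\varphi=\pi_*\nu_P$, so that $\pi_*[P]^{\vir}=\csm(\varphi)$, and put $\varphi^\circ=\varphi|_{N^\circ}$.

\emph{Step 1: invariance of $\varphi$.} A point $b\in\mathbb A$ defines a spectral curve $C_b\subset\mathrm T^*X$. The Higgs sheaves over $b$ are sheaves with full support on $C_b\times E$. Tensoring with $\mathcal M\in\Pic^0(C_b)$ preserves all numerical classes, hence semistability. We claim that $\varphi$ is invariant under \eqref{action}, and under tensoring with any $\mathcal M$ which preserves the determinant.

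Up to a constant sign, $\nu_P$ is the pull-back of the Behrend function of the stack of all Higgs sheaves, since fixing the determinant and the trace only removes smooth factors. That function depends only on the formal deformation space. It is therefore preserved by translations and line bundles on $S$, and also by $\mathcal M$, which extends to the formal neighbourhood of the curve $C_b$.

It remains to compare the sets of pairs lying over a given $F$. Let $\bigoplus F_i^{\oplus m_i}$ be the maximal polystable quotient of $F$ with the same reduced Hilbert polynomial. A map from $W(-nH_u)$ defines a pair exactly when, for each $i$, the $m_i$ induced maps to $F_i$ are linearly independent. The special group $\mathrm{Aut}(F)$ acts freely on such maps. So the Euler characteristic of the quotient depends only on $\mathrm{Aut}(F)$, the $m_i$ and the numerical classes of $F$ and the $F_i$. These data are preserved, which proves the claim.

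\emph{Step 2: $h_*\varphi^\circ$ is supported at $0$.} The group $\Pic^0(C_b)$ acts on the reduced Hitchin fibre over $b$ of the moduli space with varying determinant. On a connected component $V$ of this fibre, the map
\[\psi(\mathcal M)=\delta(F\otimes\mathcal M)-\delta(F)\]
is a homomorphism independent of $F$, by rigidity of maps to abelian varieties. It takes values in $J\times\Pic^0(E)$. Indeed, $\mathcal M$ is trivial near the fibre of $C_b$ over $x_0$, so it does not change $\det F|_f$.

The identity component of $\ker\psi$ acts on $V\cap N^\circ$. By Lemma \ref{orbits}, $e(V\cap N^\circ,\varphi)=0$ unless this group is affine. If it is affine, then $\prod\Jac(C_i)\to J\times\Pic^0(E)$ has finite kernel. By Lemma \ref{curves}, $C_b$ is then a multiple of a section. Since the trace vanishes, $b=0$.

Pushing forward along $h$, and then using the $T$-action and Lemma \ref{sign}, we obtain
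\[\int_{N^\circ}\csm(\varphi^\circ)=\int_{\mathbb A}\csm(h_*\varphi^\circ)=e(P^\circ,\nu_P)=(-1)^{\mathsf p-1}e(P^\circ).\]
This proves the theorem for $w=0$.

\emph{Step 3: the insertion.} By Grothendieck--Riemann--Roch, $\theta$ is the first Chern class of $\det R\Gamma(\mathsf F|_B\otimes\kappa)$, where $\kappa\in K_0(X)$ has rank $-r$ and degree $d-r(g-1)$. The scalars of a Jordan--H\"older factor $F_i$ act on this line with weight $dr_i-rd_i$, which is zero by Lemma \ref{walls}(a). So the line bundle descends equivariantly to $N$. The family over an orbit of \eqref{action} restricts on $B\times E$ to a twist of $(\mathrm{id}\times[r])^*F$. Hence $\theta$ has degree $r^2w$ along $E$.

We have $\rho_*(1_E\boxtimes\varphi^\circ)=w^2\varphi$ and $\csm(1_E)=-t[E]$. Therefore
\[w^2\int_{[P]^{\vir}}\theta=-t\,r^2w\int_{N^\circ}\csm(\varphi^\circ).\]
The theorem follows from Step 2.
\end{proof}

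\section{Wall-crossing}\label{secwall}

\subsection{Hall algebras}
We use the motivic Hall algebra \cite{B1,B2} of sheaves on $Y$ supported set-theoretically on a fixed projective subvariety. It has rational coefficients and is completed with respect to the grading by numerical classes. An element is \emph{regular} if it is a combination of families over varieties, where the coefficients may involve the inverses of $\LL=[\mathbb A^1]$ and of the classes $[\mathbb P^k]$.

Let $\delta$ be an additive morphism from the stack of such sheaves to a product $\mathbb G$ of Picard schemes. For a regular element $x$, let $I(x)$ be the function on $\mathbb G$ which gives the Euler characteristics of the fibres of $x$ over $\mathbb G$. It lies in the ring of constructible functions under convolution, and we keep track of the grading. We need two known results.

\begin{itemize}
\item[(H1)] Regular elements are closed under the product and under $\{x,y\}=[x,y]/(\LL-1)$. We have $I(x*y)=I(x)I(y)$. If $x,y$ have classes $v,v'$, then $I\{x,y\}=\pm\chi_Y(v,v')I(x)I(y)$.
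\item[(H2)] If $\mathcal S$ is the category of semistable objects of a given slope or reduced Hilbert polynomial, then $\eta=(\LL-1)\log1_{\mathcal S}$ is regular. We write $\eta_v$ for its component of class $v$.
\end{itemize}

Statement (H2) is Joyce's no-poles theorem \cite[Theorem 8.7]{Jo}; see also \cite[Section 6]{B2}. Statement (H1) is \cite[Theorems 5.1 and 5.2]{B1} with weight function 1. The proof given there works over one pair $(F_1,F_2)$ at a time. Over this pair the product has class
\[\LL^{-\hom(F_2,F_1)}\big(1+(\LL-1)[\mathbb P\Ext^1(F_2,F_1)]\big),\]
and $\delta$ is constant on it. The only other input is Serre duality, so the proof applies to $Y$ and $I$.

Let $\mathfrak g$ be a graded $\Q[\LL]$-module of regular elements without constant term, closed under $\{\,,\}$ and such that $I\{\mathfrak g,\mathfrak g\}=0$. For $\gamma=\exp(x/(\LL-1))$ with $x\in\mathfrak g$, put $\ell(\gamma)=I(x)$. Given an additive integer-valued function $k$, let $\gamma^{[k]}$ be obtained from $\gamma$ by multiplying its component of class $v$ by $\LL^{k(v)}$.

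\begin{lemma}\label{bch}
The elements $\gamma$ form a group on which $\ell$ is additive. The element $\gamma^{[k]}*\gamma^{-1}$ is regular, and
\[I(\gamma^{[k]}*\gamma^{-1})=\exp\sum_vk(v)\,\ell(\gamma)_v.\]
\end{lemma}
\begin{proof}
The first claim is the Baker--Campbell--Hausdorff formula. For the second, put $y=(x^{[k]}-x)/(\LL-1)\in\mathfrak g$, so that $I(y)=\sum k(v)I(x_v)$. By the same formula, $\log(\gamma^{[k]}*\gamma^{-1})-y$ is a combination of iterated commutators of $y$ and $x/(\LL-1)$, each containing $y$. A commutator containing $y$ exactly $j$ times is $(\LL-1)^{j-1}$ times an iterated bracket $\{\,,\}$ of $x$ and $y$. It is therefore regular and killed by $I$.
\end{proof}

\subsection{Change of polarisation}
Consider sheaves supported on $S$, that is, nilpotent Higgs sheaves, and take $\delta$ as in Section \ref{seccomp}. Let $N_v^{\mathrm{nil}}$ be the coarse moduli space of the semistable ones of class $v$, with varying determinant. The fibrewise Euler characteristic of $\eta_v$ is a constructible function $j_v$ on $N_v^{\mathrm{nil}}$, equal to 1 at stable points. It is built from stacks of filtrations, so it is preserved by translations and by tensoring with line bundles of degree zero on the support. Put
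\[\mathsf e(v)=e\big([N_v^{\mathrm{nil}}/A],j_v\big),\qquad
A=\begin{cases}\Pic^0(S)\times E,&w>0,\\ \Pic^0(S),&w=0.\end{cases}\]

\begin{thm}\label{joyce}
We have $\VW_{c,w}=-\mathsf e(v)$ for $w>0$, and $\VW_{c,0}=\mathsf e(v)$. The number $\mathsf e(v)$ does not depend on $u$ or $W$.
\end{thm}
\begin{proof}
Let $\mathfrak g$ be spanned by the homogeneous regular elements $x$ of positive rank for which $I(x)$ is invariant under $\Pic^0(S)$. Such a function is invariant under an abelian subvariety of $\mathbb G$ of dimension $g+1$. Since $\dim\mathbb G=g+2$, two such subvarieties meet in positive dimension. The convolution of two functions invariant under a common non-zero abelian variety vanishes. Thus $I(\mathfrak g)I(\mathfrak g)=0$, and Lemma \ref{bch} applies by (H1). All $\eta_v$ lie in $\mathfrak g$.

Let $\mathcal S$ be the category of semistable objects with the reduced Hilbert polynomial of $v$. Each map from $W(-nH_u)$ to an object of $\mathcal S$ factors through a unique minimal subobject in $\mathcal S$. So the element $\mathcal P$ of nilpotent pairs satisfies $1_{\mathcal S}^{[\mathsf p]}=\mathcal P*1_{\mathcal S}$ in all classes which are summands of $v$. Lemma \ref{bch} gives
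\[I(\mathcal P_v)=\mathsf p\,I(\eta_v)=\mathsf p\,\delta_*j_v.\]
All $T$-fixed pairs are nilpotent. Hence $e(P^\circ)/\mathsf p$ is the integral of $j_v$ over a fibre of $\delta$ if $w>0$, and over a fibre of $\det$ if $w=0$. The stabiliser of this fibre in $A$ has order $r^{2g}w^2$ or $r^{2g+2}$ respectively. The first claim now follows from Theorem \ref{euler}.

For the second claim it suffices to consider $I(\eta_v)$. Fix any rational $u_0>0$, and let $\mathcal S_0$ be the category of $\mu_{u_0}$-semistable objects of slope $\mu_{u_0}(v)$. Harder--Narasimhan filtrations for $(a+u_0d,\pm d,\chi_W)$ write $1_{\mathcal S_0}$ as an ordered product of elements $\exp(\eta/(\LL-1))$. Only finitely many terms contribute to the class $v$, by Lemma \ref{walls}(c). By Lemmas \ref{walls}(b) and \ref{bch}, $I(\eta_v)=\ell(1_{\mathcal S_0})_v$ on both sides of $u_0$ and for every $W$. There are only finitely many walls, so the claim follows.
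\end{proof}

\subsection{Fourier--Mukai transform}\label{secfm}
By Theorem \ref{joyce} we may use $(a,d,\chi)$-semistability. Write $(r,a)=s(r_0,a_0)$ with $\gcd(r_0,a_0)=1$. Let $E'\cong E$ be the moduli space of stable bundles of rank $r_0$ and degree $a_0$ on $E$. Let $\Phi\colon D^b(E)\to D^b(E')$ be a Fourier--Mukai equivalence taking these bundles to points. Both $\Phi$ and $\Phi^{-1}[1]$ take a stable sheaf to a stable sheaf or to its shift by $[1]$; see \cite{B0}.

We also write $\Phi$ for the induced equivalence between $Y$ and $Y'=\mathrm T^*X\times E'$, and put $S'=X\times E'$. A one-dimensional sheaf on $Y'$ has a curve class $\beta$ in $S'$ and an Euler characteristic $\chi$. The next statement is a version for Higgs sheaves of a result of Yoshioka \cite[Section 3]{Yo}.

\begin{prop}\label{fm}
There is a rational linear function $\vartheta(\beta,\chi)$, increasing in $\chi$ and vanishing on $\Phi(v)$, with the following property. The functor $\Phi$ identifies semistable Higgs sheaves of class $v$ with the one-dimensional sheaves of class $\Phi(v)$ on all of whose subsheaves $\vartheta\leq0$. It identifies their Jordan--H\"older filtrations, and hence the elements $\eta$.
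\end{prop}
\begin{proof}
Regard $\rk$, $d$ and $k=r_0\ch_2-a_0d$ as functions of a sheaf $G$ of dimension at most one on $Y'$, by evaluating them on $\Phi^{-1}G$. On a point they take the values $0$, $r_0$ and $0$. So $\rk$ and $k$ depend only on $\beta$. Put
\[\vartheta(G)=\big(r\,d(G)-d(v)\rk(G)\big)+\varepsilon\big(r\,k(G)-k(v)\rk(G)\big).\]
Only the finitely many effective summands of the curve class of $\Phi(v)$ will occur. Choose $\varepsilon>0$ so small that, for these classes, the sign of $\vartheta$ is the lexicographic sign of the pair of brackets.

Call a sheaf \emph{vertical} if it lies over a finite subset of $X$. A stable vertical sheaf $V$ on $Y'$ lives on a single reduced fibre $E'$. Call it \emph{positive} if $\Phi^{-1}V$ is a sheaf, and \emph{negative} if $\Phi^{-1}V[1]$ is a sheaf. These cases are distinguished by $d(V)>0$ and $d(V)\leq0$. By Riemann--Roch on $E$, we have $k<0$ on one-dimensional vertical sheaves. So $\vartheta>0$ on non-zero quotients of positive sheaves, and $\vartheta<0$ on non-zero subsheaves of negative ones.

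Let $\mathcal C$ consist of the torsion-free Higgs sheaves whose generic fibre over $X$ is semistable of slope $a_0/r_0$. Let $\mathcal C'$ consist of the sheaves of dimension at most one on $Y'$ with no non-zero maps from positive sheaves or to negative sheaves. We claim that $\Phi(\mathcal C)=\mathcal C'$.

For $F\in\mathcal C$, the complex $\Phi F$ lies in degrees $-1,0$, and on the generic fibre it is a torsion sheaf. So $H^{-1}(\Phi F)$ is vertical. A stable subsheaf $V$ of it would give a non-zero map $\Phi^{-1}V[1]\to F$, which is impossible as $F$ is torsion-free. Hence $\Phi F$ is a sheaf. The two vanishing conditions follow from torsion-freeness and the vanishing of negative Ext groups.

For $G\in\mathcal C'$, the complex $\Phi^{-1}G$ lies in degrees $0,1$. If its $H^1$ were non-zero, $G$ would map non-trivially to a negative sheaf $\Phi(\cO_y)[-1]$, with $y\in Y$. So $\Phi^{-1}G$ is a sheaf, with the required generic fibre and with vertical torsion. A stable vertical subsheaf would give a non-zero map to $G$ from a positive sheaf or from a sheaf shifted by $[1]$. This proves the claim.

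The Harder--Narasimhan filtration of the generic fibre is $\phi$-invariant. Hence $F$ is $(a,d,\chi)$-semistable exactly when $F\in\mathcal C$ and $\vartheta(\Phi F')\leq0$ for every exact sequence $0\to F'\to F\to F''\to0$ in $\mathcal C$.

If $\vartheta\leq0$ on all subsheaves of $G$ and $\vartheta(G)=0$, then $G\in\mathcal C'$ by the signs above, and so $\Phi^{-1}G$ is semistable. Conversely, let $G\in\mathcal C'$ have a subsheaf with $\vartheta>0$. Let $G'$ be the part of positive slope of its Harder--Narasimhan filtration for $\vartheta/(H_1\cdot\beta)$. Then $G'$ has no non-zero map to a negative sheaf, and $G/G'$ receives none from a positive sheaf. Both therefore lie in $\mathcal C'$, and $\Phi^{-1}G'$ destabilises $\Phi^{-1}G$. The same argument applies to all summands of $v$ on which $\vartheta=0$, which gives the last assertion.
\end{proof}

\section{One-dimensional sheaves on $X\cup E$}\label{secone}

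In this section we write $E,S,Y$ for $E',S',Y'$. We consider sheaves on $Y$ supported set-theoretically on the nodal curve $Z=B\cup f\subset S$. Their classes are triples $(s,n,\chi)$, where $\beta=sB+nf$, and we record them by monomials $R^sQ^ny^\chi$. Stability refers to the slope $\vartheta/(s+n)$, for any linear function $\vartheta$ increasing in $\chi$. We take
\[\delta(G)=(\det Rp_{X*}G,\ \det Rp_{E*}G)\in J\times E,\]
where the degrees are made zero by twisting with multiples of $x_0$ and $0$.

Let $\iota$ and $\epsilon$ be the characteristic functions of $J\times0$ and $0\times E$. Under convolution $\iota^2=\epsilon^2=0$, and $\iota\epsilon$ is the constant function 1.

\begin{thm}\label{onedim}
For $s>0$,
\[I(\eta_{s,n,\chi})=\begin{cases}s^{4g-3}\,\mathsf c_s(\chi)\,\iota,&n=0,\\
s^{4g-1}n^2\,\mathsf c_s(\chi)\,\sigma_{-1}(n/s)\,\iota\epsilon,&n>0.\end{cases}\]
\end{thm}

Tensoring with $\cO(B+f)$ preserves stability and $\delta$, and adds $s+n$ to $\chi$. Both sides of the formula are thus periodic with period $s+n$, and it suffices to treat $\chi\gg0$.

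\subsection{Hilbert schemes}
Let $\mathcal H$ be the element of the Hall algebra given by the closed subschemes of $Y$ supported on $Z$.

\begin{lemma}\label{hilb}
For fixed $(s,n)$ and $\chi\gg0$, the coefficient of $R^sQ^ny^\chi$ in $\log I(\mathcal H)$ is $\chi\,I(\eta_{s,n,\chi})$.
\end{lemma}
\begin{proof}
We follow \cite{B2}, and work modulo curve classes which are not summands of $(s,n)$. The Euler form vanishes, so Lemma \ref{bch} applies with $\mathfrak g$ the space of all regular elements without constant term. For an interval $\mathcal J$, let $1_{\mathcal J}$ be the stack of sheaves with Harder--Narasimhan slopes in $\mathcal J$, and let $1^{\cO}_{\mathcal J}$ be the stack of such sheaves with a section. Zero-dimensional sheaves have slope $\infty$.

Euler characteristics of subschemes of bounded degree are bounded below, and quotients of structure sheaves are structure sheaves. So there is $b$ such that all structure sheaves have slopes in $[b,\infty]$. Choose $b'>b$ such that $H^1$ vanishes for slopes in $(b',\infty]$, and put $\gamma=1_{(b',\infty]}$. Taking the image of a section, or cutting the Harder--Narasimhan filtration at $b'$, gives as in \cite[Section 4]{B2}
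\[\mathcal H*\gamma*1_{[b,b']}=1^{\cO}_{[b,\infty]}=\gamma^{[\chi]}*1^{\cO}_{[b,b']}.\]
Put $\mathcal L=1^{\cO}_{[b,b']}*1_{[b,b']}^{-1}$. It has only finitely many non-zero components, and
\[\mathcal H=(\gamma^{[\chi]}*\gamma^{-1})*(\gamma*\mathcal L*\gamma^{-1}).\]
By (H2) and Lemma \ref{bch}, $\gamma=\exp(x/(\LL-1))$ with $x$ regular, and $I(x)$ is the sum of the $I(\eta_v)$ over classes of slope greater than $b'$. Conjugation by $\gamma^{\pm1}$ is $\exp(\pm\{x,-\})$, which preserves regularity and $I$. Hence $\mathcal L$ is regular and
\[\log I(\mathcal H)=\sum_{\text{slope}(v)>b'}\chi(v)I(\eta_v)+\log I(\mathcal L).\]
The last term does not contribute for $\chi\gg0$.
\end{proof}

\subsection{The topological vertex}
Put $[j]=y^{-j/2}-y^{j/2}$. For a partition $\mu$, let $y^{\rho-\mu}$ be the list of variables $(y^{i-1/2-\mu_i})_{i\geq1}$. We write $h\in\lambda$ when $h$ runs over the hook lengths of $\lambda$. Recall from \cite{Mac} that
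\[s_\lambda(y^\rho)=y^{\sum(i-1/2)\lambda_i}H_\lambda,\qquad H_\lambda=\prod_{h\in\lambda}(1-y^h)^{-1}.\]

The torus $T$ preserves $\delta$, so only $T$-invariant subschemes contribute to $I(\mathcal H)$. Their ideals are $\bigoplus_{i\geq1}I_i\otimes K_X^{1-i}$, for increasing chains of ideals
\[I_i=\cO_S(-\lambda_iB-\mu_if)\cdot I_{Z_i}.\]
Here $\lambda,\mu$ are partitions and the $Z_i$ are finite subschemes supported on $Z$. If all $Z_i$ are empty, Riemann--Roch gives
\[\chi=(1-g)\sum(2i-1)\lambda_i-\sum\lambda_i\mu_i,\]
and $\delta$ is a point $\delta_\lambda\in J\times0$ depending only on $\lambda$. In general one adds the degree and the Abel--Jacobi image of the cycle $\sum[Z_i]$.

For fixed $\lambda$, $\mu$ and a fixed cycle, the chains form a product of local spaces, one for each point of the cycle. The scaling of two formal coordinates adapted to $Z$ acts on each local space. The fixed points are plane partitions with leg $\lambda$, with leg $\mu$, or, at the node, with both legs. By the formula of Okounkov, Reshetikhin and Vafa \cite{ORV} (see \cite[Section 3]{BKY}), their generating series, normalised to start with 1, are
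\[M(y)H_\lambda,\qquad M(y)H_\mu,\qquad M(y)H_\lambda H_\mu\,y^{\sum\lambda_i\mu_i}\frac{s_\lambda(y^{\rho-\mu})}{s_\lambda(y^\rho)},\]
where $M$ is the MacMahon function.

A choice of a series at each point of $Z$ defines a function on the symmetric powers of $Z$, and products of series correspond to convolutions. The factors $M(y)$ give the part of $I(\mathcal H)$ with $\beta=0$. A factor $(1-y^h)^{-1}$ at all points of $B\cong X$ gives a series $\zeta_X(h)$. Its coefficient of $y^{hk}$ is the direct image, under multiplication by $h$ on $J$, of the function $\mathcal M\mapsto h^0(\mathcal M(kx_0))$. This function equals $k-g+1$ for $k>2g-2$. The same applies to $E$, so
\[\zeta_X(h)=P_h+\frac{h^{2g}y^{gh}}{(1-y^h)^2}\,\iota,\qquad \zeta_E(h)=1+\frac{h^2}{[h]^2}\,\epsilon,\]
where $P_h$ is a polynomial in $y$ with coefficients supported on $J$. Taking total Euler characteristics shows that $\iota P_h=(1-y^h)^{2g-2}\iota$.

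For a function $\psi$ on partitions, define
\[\langle\psi\rangle=\frac{\sum_\mu Q^{|\mu|}\psi(\mu)\prod_{h\in\mu}\zeta_E(h)}{\sum_\mu Q^{|\mu|}\prod_{h\in\mu}\zeta_E(h)},\qquad
\mathsf F_\lambda=\frac{\langle s_\lambda(y^{\rho-\mu})\rangle}{s_\lambda(y^\rho)}.\]
We have shown that
\begin{equation}\label{vertex}
\frac{I(\mathcal H)}{I(\mathcal H)|_{R=0}}=\sum_\lambda R^{|\lambda|}\,y^{(1-g)\sum(2i-1)\lambda_i}\,1_{\delta_\lambda}\,\mathsf F_\lambda\prod_{h\in\lambda}\zeta_X(h).
\end{equation}

\subsection{Roots of unity}
The \emph{$k$-weight} of a partition is the number of its hook lengths divisible by $k$. It is also the number of $k$-ribbons which must be removed to reach the $k$-core. Each $k$-core belongs to exactly $k$ partitions of weight one, and in each of these the hook divisible by $k$ has length $k$ \cite[I.1]{Mac}.

\begin{lemma}\label{trace}
We have $\mathsf F_\lambda\in\Q[y^{\pm1}][\epsilon][[Q]]$. Let $\zeta$ be a root of unity of order $k$, and let $\lambda$ have $k$-weight one and core $\kappa$. Then at $y=\zeta$,
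\[\mathsf F_\lambda=(1+\epsilon\,\xi_k)\,\mathsf F_\kappa,\qquad \xi_k=k^2\sum_{n\geq1}n^2\sigma_{-1}(n/k)\,Q^n.\]
\end{lemma}
\begin{proof}
We write the average as a trace on the ring $\Q[p_1,p_2,\dots]$ of symmetric functions, as in \cite{BO}. By the boson--fermion correspondence (see \cite[Section 2]{OP}), the operator
\[\mathsf E_j=[z^0]\exp\Big(\sum_{i\geq1}\frac{[ij]}ip_iz^i\Big)\exp\Big(\sum_{i\geq1}[ij]z^{-i}\frac{\partial}{\partial p_i}\Big)\]
has eigenvalue $[j]\,p_j(y^{\rho-\mu})$ on $s_\mu$. By the Murnaghan--Nakayama rule, the diagonal entry of $ip_i\partial/\partial p_i$ at $s_\mu$ is the number of hooks of $\mu$ of length $i$. Since $\epsilon^2=0$, the weight of $\mu$ in $\langle\,\cdot\,\rangle$ is therefore the diagonal entry of the substitution
\[p_i\mapsto Q_ip_i,\qquad Q_i=Q^i\big(1+\epsilon\,i^3/[i]^2\big).\]
On $\Q[p]$ we have $\operatorname{tr}(x^{p\partial}e^{\alpha p}e^{\beta\partial})=e^{\alpha\beta x/(1-x)}/(1-x)$. Normal ordering now shows that $\langle\mathsf E_{j_1}\cdots\mathsf E_{j_N}\rangle$ is the constant term in $z_1,\dots,z_N$ of
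\begin{equation}\label{wick}
\exp\sum_{i\geq1}\Big(\frac1i\sum_{\alpha<\beta}+\Big(\frac{Q^i}{i(1-Q^i)}+\frac{\epsilon\,i^2Q^i}{[i]^2(1-Q^i)^2}\Big)\sum_{\alpha,\beta}\Big)[ij_\alpha][ij_\beta]\Big(\frac{z_\beta}{z_\alpha}\Big)^i.
\end{equation}
Only finitely many terms contribute to each power of $Q$, and $[i]$ divides $[ij]$. So the coefficients are Laurent polynomials in $y^{1/2}$.

The numerator of $\mathsf F_\lambda$ is obtained by substituting $\mathsf E_j/[j]$ for $p_j$ in $s_\lambda$ and averaging. By the Murnaghan--Nakayama rule, the degree of $s_\lambda$ in $p_k,p_{2k},\dots$ is at most the $k$-weight of $\lambda$. This bounds the order of the pole of the numerator at $\zeta$. The denominator $s_\lambda(y^\rho)$ has a pole of exactly that order, and has no zeros in $\C^*$. This proves the first claim.

If $\lambda$ has weight one, the same rule gives $s_\lambda=\pm p_ks_\kappa/k+s'$, where neither $s_\kappa$ nor $s'$ involves any $p_{ik}$. Hence at $y=\zeta$,
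\[\mathsf F_\lambda=\frac{\langle\mathsf E_k\,s_\kappa(y^{\rho-\mu})\rangle}{s_\kappa(y^\rho)}.\]
Take $j_1=k$ and $y=\zeta$ in \eqref{wick}. Since $[ik]=0$, every surviving term with $\alpha=1$ or $\beta=1$ contains $\epsilon$, so at most one such term can be used. If exactly one of $\alpha,\beta$ equals 1, it does not contribute to the constant term in $z_1$. The ratio $[ik]^2/[i]^2$ tends to $k^2$ if $k\mid i$, and to $0$ otherwise. So the terms with $\alpha=\beta=1$ give the factor
\[1+\epsilon k^2\sum_{k\mid i}\frac{i^2Q^i}{(1-Q^i)^2}=1+\epsilon\,\xi_k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{onedim}]
Expand \eqref{vertex} using $\iota^2=0$. The term obtained by replacing every $\zeta_X(h)$ by $P_h$ has coefficients which are Laurent polynomials in $y$, by Lemma \ref{trace}. So, up to terms independent of $R$ and terms whose coefficients are Laurent polynomials in $y$, the series $\log I(\mathcal H)$ equals $\iota\,\Xi$, where
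\[\Xi=\frac{\sum_\lambda R^{|\lambda|}\,s_\lambda(y^\rho)^{2-2g}\,\mathsf F_\lambda\sum_{h\in\lambda}h^{2g}/[h]^{2g}}{\sum_\lambda R^{|\lambda|}\,s_\lambda(y^\rho)^{2-2g}\,\mathsf F_\lambda}.\]
The coefficients of $\Xi$ are rational functions of $y$, whose poles in $\C^*$ are roots of unity.

Let $\zeta$ have order $k$, and let $\lambda$ have $k$-weight $b$. Then $s_\lambda(y^\rho)^{2-2g}$ vanishes at $\zeta$ to order $(2g-2)b$. So at $\zeta$ the denominator is the sum over $k$-cores. In the numerator, the term of $\lambda$ is regular if $b=0$, and has order at least $(2g-2)b-2g$ otherwise. As $g\geq2$, only $b=1$ gives a pole, and it has order at most two.

For $b=1$, the expansion of $s_\lambda$ in the proof of Lemma \ref{trace} gives
\[s_\lambda(y^\rho)^{2-2g}\sim(k[k])^{2g-2}s_\kappa(y^\rho)^{2-2g}\qquad(y\to\zeta).\]
Each core occurs $k$ times. By Lemma \ref{trace}, the sum over cores in the numerator cancels the denominator. Since $[k]^2\sim k^2(1-y/\zeta)^2$, we find
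\[\Xi=\frac{k^{4g-3}R^k(1+\epsilon\,\xi_k)}{(1-y/\zeta)^2}+O\Big(\frac1{1-y/\zeta}\Big).\]
By partial fractions, the coefficient of $R^sQ^ny^\chi$ in $\Xi$ is therefore
\[\chi\,s^{4g-3}\,\mathsf c_s(\chi)\,[Q^n](1+\epsilon\,\xi_s)+O(1)\qquad(\chi\to\infty).\]
The theorem follows from Lemma \ref{hilb} and the periodicity of $I(\eta_{s,n,\chi})$.
\end{proof}

\section{Enumerative mirror symmetry and S-duality}\label{secproof}

\subsection{The invariants}
We prove the first part of Theorem \ref{C} by computing $\mathsf e(v)$. By Proposition \ref{fm}, $N_v^{\mathrm{nil}}$ is a moduli space of one-dimensional sheaves on $Y'$ supported on $S'$. Their direct images on $S'$ have support divisors $D$ with
\[D\cdot f=s,\qquad D^2=-\chi_S(v,v)=2w.\]
The transform $\Phi$ induces an isomorphism of integral cohomology lattices which respects the summands $H^1\otimes H^1$. So $\Phi(v)$ has the same divisibility as $v$, and $s\mid m$ if and only if $s$ divides the component of $D$ in $H^1\otimes H^1$. Let $N_D$ be the locus with support divisor $D$, and let $D_i$ be the normalised components of $D$. The group $\Pic^0$ of a sufficiently thick curve with the same support acts on $N_D$ with affine stabilisers, and preserves $j_v$.

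Suppose that $w>0$. Then $\Phi$ identifies $A$ with $\Pic^0(S')\times E'$. Hence $\mathsf e(v)$ is the integral of $e([N_D/\Pic^0(S')],j_v)$ over the stack of divisors modulo $E'$. Since $\Pic^0(S')$ acts with finite stabilisers, Lemma \ref{orbits} shows that the integrand vanishes unless $\Pic^0(S')\to\prod\Jac(D_i)$ is an isogeny. By Lemma \ref{curves}, this forces
\[D=s\Sigma+n(\{x\}\times E'),\]
where $\Sigma$ is the graph of a map $X\to E'$. As $\Sigma^2=0$, we have $n=w/s$.

Such divisors exist exactly when $s\mid m$, and then $\Sigma$ is unique up to translation. Modulo $E'$ they are parametrised by $x\in X$, with trivial stabilisers. Subtracting the map $X\to E'$ is an automorphism of $Y'$ which takes $\Sigma$ to $B$, so we are in the situation of Section \ref{secone}. The group $J\times\Pic^0(E')$ acts on the values of $\delta$ through multiplication by $(s,n)$, an isogeny of degree $s^{2g}n^2$. Theorem \ref{onedim} gives
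\[\mathsf e(v)=(2-2g)\,s^{2g-1}\,\mathsf c_s(\chi)\,\sigma_{-1}(w/s^2).\]

Suppose that $w=0$, so that $A=J\times\Pic^0(E)$. Lemma \ref{orbits}, applied to $J$, leaves only the divisors $D=s\Sigma$. The group $\Pic^0(E)$ permutes them transitively. Its stabiliser has order $r_0^2$, being the stabiliser of a stable bundle of rank $r_0$ on $E$. Hence $\mathsf e(v)=0$ unless $s\mid m$, and in that case
\[\mathsf e(v)=r_0^{-2}s^{-2g}s^{4g-3}\,\mathsf c_s(\chi)=r^{-2}s^{2g-1}\,\mathsf c_s(\chi).\]

In both cases only $s\mid n$ contributes. The Chern character of the sheaves on $S'$ is $(0,D,\chi+s(g-1))$, so then $\gcd(s,\chi)=\dv(v)$. Together with Theorem \ref{joyce}, this proves the formula in Theorem \ref{C}.

\begin{rmk}
Since $\mathsf c_s(\dv(v))=\sum_{k\mid\dv(v)}k\,\mu(s/k)$, the strictly semistable invariants obey a multiple cover formula. Let $\mathsf n(v)$ be the expression in Theorem \ref{C} with $\mathsf c_s$ replaced by $\mu(s)$, its value for primitive $v$. Then $\VW_{c,w}=\sum_{k\mid\dv(v)}k^{2g}\,\mathsf n(v/k)$ for $w>0$. For $w=0$ the weight is $k^{2g-2}$.
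\end{rmk}

\subsection{Generating series}
Write $m\in\Lambda/r\Lambda$ as $(m_1,m_2)\in\Z_r^{2g}\times\Z_r^{2g}$, so that $m^2/2=m_1\cdot m_2$. For $\gcd(a,x,r)=1$, put
\[\psi_{a,x}(m)=\sum_{z\in\Z_r^{2g},\ az=m_1}\omega^{x\,z\cdot m_2}.\]

\begin{prop}\label{series}
With $x$ running over the same set as in Theorem \ref{A},
\[\VW_c=\frac{2-2g}r\sum_x\omega^{dx}\psi_{a,x}(m)\,\U_{[a:x]},\qquad
\VW_{c,0}=\frac1{r^3}\sum_x\omega^{dx}\psi_{a,x}(m).\]
\end{prop}
\begin{proof}
Choose integers with $\bar aa_0-\bar rr_0=1$. As $x$ is prime to $s$, the sum $\psi_{a,x}(m)$ vanishes unless $m=sm'$. In that case it equals $s^{2g}\omega^{xs\bar a\,m'^2/2}$. Moreover,
\[\U_{[a:x]}=-\sum_{n\geq1}\sigma_{-1}(n)\,\omega^{-xs\bar an}q^{s^2n}.\]
Put $w=s^2n$ and $k=s(n-m'^2/2)$. The coefficient of $q^w$ on the right of the first formula is
\[(2g-2)\,s^{2g-1}\sigma_{-1}(n)\cdot\frac1{r_0}\sum_x\omega^{x(d-\bar ak)}.\]
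The last factor is $\mathsf c_s(b)$ if $d-\bar ak=r_0b$ with $b\in\Z$, and is zero otherwise.

On the other hand, the equation $w=c^2/2-r\ch_2$ reads $k=a_0d-r_0\ch_2$. So $b$ is an integer exactly when $\ch_2$ is, and then $b=\bar a\ch_2-\bar rd$. The pair $(k,b)$ is a unimodular transform of $(d,\ch_2)$, and $s\mid k$. Hence
\[\gcd(s,b)=\gcd(s,d,\ch_2)=\dv(v),\]
in agreement with the formula of Theorem \ref{C}. The same calculation with $n=0$ proves the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Summing first over $m_2$, we obtain
\[\sum_{m\in l'\Lambda/r\Lambda}\psi_{a,x}(m)=\big(l\cdot\#\{z\in\Z_r: laz=l'xz=0\}\big)^{2g}=l^{2g}\gcd(la,l'x,r)^{2g}.\]
Now substitute Proposition \ref{series} in \eqref{qm}.
\end{proof}

\subsection{S-duality}\label{sdual}
We first check that $\sigma$ is well defined. Let $q=e^{2\pi i\tau/r}$. For $p=[a:x]$ we have
\[q\frac{d\U_p}{dq}=\frac{r\,\mathsf G_p-s^2}{24},\qquad \mathsf G_p(\tau)=\frac s{r_0}E_2\Big(\frac{s\tau+j}{r_0}\Big).\]
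The function $\mathsf G_p-3/(\pi\operatorname{Im}\tau)$ is $r$ times the non-holomorphic Eisenstein series of weight 2 of the lattice
\[\Z(s\tau+j)+\Z r_0=r(\Z\tau+\Z)+\Z(a\tau-x).\]
Substituting $-1/\tau$ for $\tau$ and multiplying by $\tau$ turns the lattice of $[a:x]$ into that of $[x:-a]$. Therefore
\[\tau^{-2}\,\mathsf G_{[a:x]}(-1/\tau)=\mathsf G_{[x:-a]}(\tau)+\frac6{\pi i\tau}.\]
Suppose that $\sum k_p\U_p=0$. Then $\sum k_p\mathsf G_p$ is constant, so $\sum k_p\mathsf G_{\sigma p}$ is a combination of $\tau^{-2}$ and $\tau^{-1}$. Being periodic, it vanishes. Hence $\sum k_p\U_{\sigma p}=0$, as required.

\begin{proof}[End of the proof of Theorem \ref{C}]
Summing over $m_2'$ gives
\[\sum_{m'}\omega^{m\cdot m'}\psi_{x,-a}(m')=\sum_{z,m_2'}\omega^{(m_1-az)\cdot m_2'+x\,z\cdot m_2}=r^{2g}\psi_{a,x}(m).\]
Insert Proposition \ref{series} in $\sum_{c'}\omega^{da'+d'a+m\cdot m'}\VW_{c'}$, with summation variable $x'$. The sum over $d'$ contributes a factor $r$ and forces $x'=-a$. Renaming $a'$ as $x$ and using the identity above, we get
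\[(2-2g)\,r^{2g}\sum_x\omega^{dx}\psi_{a,x}(m)\,\U_{[x:-a]}=r^{2g+1}\sigma\,\VW_c.\]
The calculation for $w=0$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Insert Theorem \ref{A} for $G^L$ in the right-hand sides. The sum over $d'$ again contributes $r$ and forces $x'=-a$. With $x=a'$, the factor $\gcd(l'a',lx',r)$ becomes $\gcd(la,l'x,r)$, and $\U_{[a':x']}$ becomes $\sigma\U_{[a:x]}$. This proves both identities.

Finally, multiplying $(a,x)$ by a unit of $\Z_r$ changes neither $\gcd(la,l'x,r)$ nor $\U_{[a:x]}$. So $\sum_a\QM^a_d(G)$ is unchanged when $d$ is multiplied by a unit, which is the last assertion.
\end{proof}

\end{document}
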